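\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\tx}{\tilde{x}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A splitting proof of the inductive analytic criterion for flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Adamus, Bierstone and Milman for
flatness of a real- or complex-analytic module. Their condition in codimension
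zero is shown to split the module over the base ring, by means of the quotient
operator of Weierstrass division. The condition in codimension one then just
says that the complementary summand is flat. The only tools are Weierstrass
division, Noetherianity and Nakayama's lemma.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

This note gives a short proof of the theorem of Adamus, Bierstone and Milman
\cite[Thm.\,1.1]{ABM} which tests flatness of a coherent analytic module (over
$\KK=\R$ or $\C$) by induction on the dimension of the fibre.

The model is a finite module over the local ring of the base. Such a module is
flat exactly when a minimal system of generators has no relations. In general,
one takes a system which is minimal at the generic point of the fibre. It
generates the module only up to multiplication by a function $g$ that does not
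vanish identically on the fibre. The criterion asks that the system have no
relations, and that the quotient by the submodule it generates be flat.

The proof in \cite{ABM} uses the local criterion for flatness to pass to kernels
of presentation matrices, and then compares these kernels through a series of
lemmas on minors and block matrices. The theorem is an analytic counterpart of
the d\'evissage criterion of Raynaud and Gruson \cite[Part I, \S\,2]{RG}; see
also \cite{Ray} and, for Berkovich spaces, \cite[Thm.\,8.3.4]{Duc}. Their method
gives the shortest alternative proof that we know of. It rests on a general
theorem about homomorphisms that are injective on the closed fibre (see
Remark~\ref{rem:compare}).

Our argument needs neither that theorem nor the local criterion. Weierstrass
division by $g$ provides a left inverse to multiplication by $g$ which is
\emph{linear over the base}. So, when there are no relations, the free submodule
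is a \emph{direct summand} over the base, and the whole module is flat if and
only if the other summand is.

The idea of studying flatness through decompositions given by division goes back
to Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}, Hironaka \cite{H} and
Galligo \cite{Gal}. The use of the generic point of the fibre comes from
\cite{RG}. Our treatment of the relations adapts the textbook proof that a
finite flat module over a Noetherian local ring is free. What we add is the
retraction \eqref{eq:retraction}, and the observation that it makes the rest of
the machinery unnecessary.
\medskip

\emph{Notation and statement of the criterion.}
Let $R=\KK\{y\}$ and $A=R\{x\}=\KK\{y,x\}$ be the rings of convergent power
series, where $y=(y_1,\dots,y_n)$ and $x=(x_1,\dots,x_m)$. Let $\mm$ be the
maximal ideal of $R$. The ideal
\[
\pp:=\mm A=\{h\in A:\ h(0,x)=0\}
\]
is prime, since $A/\pp=\KK\{x\}$. Fix a finite $A$-module $F$ and an ideal $J$
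of $R$. For an $R$-module $E$, write $\ov E:=E/JE$. If $E$ is finite over $A$,
this is the analytic tensor product $E\,\tilde\otimes_R\,R/J$ of \cite{ABM}.

We use the Weierstrass division theorem in the following form
\cite[Kap.\,I]{GR}. Put $\tx=(x_1,\dots,x_{m-1})$, and let $h\in A$ be such that
$h(0,0,x_m)$ has finite order $d$. Then every $a\in A$ has a unique expression
\begin{equation}
\label{eq:W}
a=hq+r,\qquad q\in A,\quad r\in R\{\tx\}[x_m],\quad \deg_{x_m}r<d.
\end{equation}
This applies to any non-unit $h\notin\pp$ after a linear change of $x$, which is
an $R$-algebra automorphism of $A$. Like \cite{ABM}, we also use the standard
facts that $A$ is Noetherian and flat over $R$. Both follow from the division
theorem; see \cite[Kap.\,I]{GR} and Remark~\ref{rem:Aflat}.

\begin{theorem}[{\cite[Thm.\,1.1]{ABM}}]
\label{thm:main}
\emph{(A)} There are $g\in A$, an integer $l\geq0$ and an $A$-linear map
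$\psi:A^l\to F$ such that
\[
g(0,x)\neq0,\qquad gF\subset\im\psi,\qquad \ker\psi\subset\mm A^l.
\]

\noindent
\emph{(B)} Let $(g,l,\psi)$ be any triple as in \emph{(A)}, and put
$C:=F/\im\psi$. Then $\ov F$ is flat over $\ov R$ if and only if
\begin{enumerate}
\item $\ker\psi\subset JA^l$, and
\item $\ov C$ is flat over $\ov R$.
\end{enumerate}
\end{theorem}

Thus flatness implies (1) and (2) for every triple, and it follows from (1) and
(2) for a single triple.

\begin{remark}
\label{rem:induct}
The criterion is inductive because $gC=0$. If $g$ is a unit, as it must be when
$m=0$, then $C=0$. Otherwise \eqref{eq:W} shows that, after a linear change of
$x$, the module $C$ is finite over $R\{\tx\}$, a ring with one fibre variable
fewer.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(A)]
Choose $g\notin\pp$ and $f_1,\dots,f_l\in F$ with $gF\subset Af_1+\dots+Af_l$
and with $l$ as small as possible. This can be done because $F$ is finite. Put
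$\psi(a_1,\dots,a_l)=\sum a_kf_k$. Suppose that $\sum a_kf_k=0$ and that some
coefficient, say $a_l$, is not in $\pp$. Then $a_lg\notin\pp$ and
$a_lgF\subset Af_1+\dots+Af_{l-1}$, contrary to the choice of $l$. Hence
$\ker\psi\subset\mm A^l$.
\end{proof}

Part (B) is proved in Section~\ref{sec:proof}, which does not depend on
Section~\ref{sec:appl}.

\begin{remark}
\label{rem:compare}
For comparison, here is how the d\'evissage method proves (B). It relies on the
following theorem (\cite[Thm.\,22.5]{Mat}, \cite[Tag 00ME]{St}): if $S\to B$ is
a local homomorphism of Noetherian local rings, then a map of finite $B$-modules
which has $S$-flat target and is injective modulo $\mm_S$ is injective, with
$S$-flat cokernel. For necessity, one checks that $\psi$ is injective modulo
$\mm$ and applies this theorem to $\ov A^{\,l}\to\ov F$. For sufficiency, one
applies it to multiplication by $g$ on $\ov A$, deduces that
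$\ov A^{\,l}\to\ov F$ is injective, and uses flatness of extensions.

Most of the work is thus inside the quoted theorem. Its proof consists of an
induction over the powers of $\mm_S$, an application of Krull's intersection
theorem, and a $\mathrm{Tor}$ argument for the cokernel. The last step either
uses the local criterion or repeats the first two modulo every ideal of $S$.
None of these steps occurs in Section~\ref{sec:proof}. We use \eqref{eq:W}
instead, which is special to power series, but is needed in any case for
Remark~\ref{rem:induct}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications: structure of flat modules, local flattener}
\label{sec:appl}

Both results of this section are classical. The first comes from iterating the
splitting. It shows that the local criterion for flatness, which is an
ingredient of the proof in \cite{ABM}, is a consequence of ours. Write
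$A_k=R\{x_1,\dots,x_k\}$.

\begin{theorem}[{Structure of flat modules; cf.\ \cite{HLT,H,Gal}}]
\label{thm:structure}
The following are equivalent:
\begin{itemize}
\item[(i)] $\ov F$ is flat over $\ov R$;
\item[(ii)] the multiplication map $\mm\ov R\otimes_{\ov R}\ov F\to\ov F$ is
injective;
\item[(iii)] as an $\ov R$-module, $\ov F$ is isomorphic to a finite direct sum
of modules of the form $\ov{A_k}$, $0\leq k\leq m$.
\end{itemize}
\end{theorem}

\begin{proof}
Each $A_k$ is $R$-flat, so (iii) implies (i). Clearly (i) implies (ii). Assume
(ii), and choose a triple as in Theorem~\ref{thm:main}(A). By
Proposition~\ref{prop:main} below, $\ov F\cong\ov A^{\,l}\oplus\ov C$. Property
(ii) passes to the direct summand $\ov C$, so (iii) follows from
Remark~\ref{rem:induct} by induction on $m$.
\end{proof}

\begin{theorem}[{Ideal of Hironaka's local flattener \cite{H}}]
\label{thm:flattener}
There is an ideal $I(F)$ of $R$ such that, for every ideal $J$ of $R$, the
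module $F/JF$ is flat over $R/J$ if and only if $I(F)\subset J$.
\end{theorem}

\begin{proof}
We follow \cite[\S\,2]{ABM}. A series $a\in A$ lies in $JA$ exactly when its
coefficients with respect to $x$ lie in $J$. Indeed, the latter condition gives
$a\in JA+(x)^k$ for all $k$, and Krull's intersection theorem applies to $A/JA$.
Hence condition (1) says that $J$ contains the ideal $I_0$ generated by the
coefficients of the components of the elements of $\ker\psi$. By
Theorem~\ref{thm:main}, Remark~\ref{rem:induct} and induction on $m$, we can take
$I(F)=I_0+I(C)$, where $I(0)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
\label{sec:proof}

Fix a triple $(g,l,\psi)$ as in Theorem~\ref{thm:main}(A), and put
$N:=\im\psi$. Reduce modulo $J$ the surjection $\psi:A^l\to N$, the inclusion
$N\to F$, and the map $F\to N$ given by multiplication by $g$. We get $A$-linear
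maps
\[
\ov A^{\,l}\stackrel{\pi}{\longrightarrow}\ov N
\stackrel{i}{\longrightarrow}\ov F
\stackrel{j}{\longrightarrow}\ov N,
\qquad j\circ i=g\cdot\id,\qquad \coker i=\ov C.
\]
The map $\pi$ is surjective, and its kernel $L$ is the image of $\ker\psi$ in
$\ov A^{\,l}$. So $L\subset\mm\ov A^{\,l}$, and condition (1) of the theorem
says that $L=0$. In the next proposition and its proof, tensor products are
over $\ov R$.

\begin{proposition}
\label{prop:main}
\emph{(a)} If $L=0$, then $\ov F\cong\ov A^{\,l}\oplus\ov C$ as $\ov R$-modules.

\noindent
\emph{(b)} If the multiplication map $\mm\ov R\otimes\ov F\to\ov F$ is
injective, then $L=0$.
\end{proposition}

Both parts use the following consequence of Weierstrass division.

\begin{lemma}
\label{lem:Q}
For each $h\in A\setminus\pp$ there is an $\ov R$-linear map
$Q_h:\ov A^{\,l}\to\ov A^{\,l}$ such that $Q_h(ha)=a$ for all
$a\in\ov A^{\,l}$.
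\end{lemma}

\begin{proof}
If $h$ is a unit, divide by $h$. Otherwise, change $x$ linearly so that
\eqref{eq:W} applies, and consider the map $A\to A$, $a\mapsto q$. By uniqueness
in \eqref{eq:W}, it is $R$-linear and sends $ha$ to $a$. Reduce it modulo $J$
and apply it to each component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
(a) Identify $\ov N$ with $\ov A^{\,l}$ by $\pi$. Since $j\circ i=g\cdot\id$,
\begin{equation}
\label{eq:retraction}
(Q_g\circ j)\circ i=\id.
\end{equation}
So $i$ is a split injection of $\ov R$-modules, and its cokernel is $\ov C$.
\smallskip

(b) Let $a\in L$, and write $a=\sum y_ka_k$ with $a_k\in\ov A^{\,l}$. Then
$\sum y_k\,i\pi(a_k)=0$ in $\ov F$, so by hypothesis
$\sum y_k\otimes i\pi(a_k)=0$ in $\mm\ov R\otimes\ov F$. Applying $\id\otimes j$
gives
\[
\sum y_k\otimes\pi(ga_k)=0\quad\text{in }\ \mm\ov R\otimes\ov N.
\]
By right exactness of the tensor product, the element $\sum y_k\otimes ga_k$ of
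$\mm\ov R\otimes\ov A^{\,l}$ comes from $\mm\ov R\otimes L$. Multiplying out, we
get $ga\in\mm L$.

Thus $gL\subset\pp L$. As $g\notin\pp$ and $L$ is a finite $A$-module,
Nakayama's lemma over $A_\pp$ gives $L_\pp=0$. So each $a\in L$ is killed by
some $h\notin\pp$, and $a=Q_h(ha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(B)]
If $\ov F$ is flat, then (1) holds by Proposition~\ref{prop:main}(b). Whenever
(1) holds, $\ov F\cong\ov A^{\,l}\oplus\ov C$ by
Proposition~\ref{prop:main}(a). Since $\ov A$ is flat over $\ov R$, this direct
sum is flat if and only if $\ov C$ is.
\end{proof}

\begin{remark}
\label{rem:Aflat}
Flatness of $A$ over $R$ is often deduced from the local criterion. To show that
this criterion does not enter even indirectly, we include the routine proof by
division. We use induction on $n$, the case $n=0$ being trivial.

Let $I$ be a nonzero proper ideal of $R$, and let $0\neq f\in I$. After a linear
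change of $y$, the series $f(0,\dots,0,y_n)$ has finite order $d$. Let
$R'\subset R$ and $A'\subset A$ consist of the series independent of $y_n$. By
Weierstrass division in $y_n$, the monomials $1,\dots,y_n^{d-1}$ form a basis of
$R/fR$ over $R'$ and of $A/fA$ over $A'$. Hence
$A/fA\cong(R/fR)\otimes_{R'}A'$, which is flat over $R/fR$ by induction. An
element $t$ of the kernel of $I\otimes_RA\to A$ therefore vanishes in
$(I/fR)\otimes_RA=(I/fR)\otimes_{R/fR}A/fA$. So $t=f\otimes a$ for some $a\in A$.
Then $fa=0$, whence $a=0$ and $t=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{ABM} J. Adamus, E. Bierstone and P.\,D. Milman,
\emph{An inductive analytic criterion for flatness},
Proc. Amer. Math. Soc. \textbf{140} (2012), 3703--3713; arXiv:1101.1938.

\bibitem{Duc} A. Ducros,
\emph{Families of Berkovich spaces},
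Ast\'erisque \textbf{400} (2018); arXiv:1107.4259.

\bibitem{Gal} A. Galligo,
\emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale},
Ann. Inst. Fourier (Grenoble) \textbf{29} (1979), no.~2, 107--184.

\bibitem{GR} H. Grauert and R. Remmert,
\emph{Analytische Stellenalgebren},
Grundlehren Math. Wiss. 176, Springer, 1971.

\bibitem{H} H. Hironaka,
\emph{Stratification and flatness},
in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977,
199--265.

\bibitem{HLT} H. Hironaka, M. Lejeune-Jalabert and B. Teissier,
\emph{Platificateur local en g\'eom\'etrie analytique et aplatissement local},
Ast\'erisque \textbf{7--8} (1973), 441--463.

\bibitem{Mat} H. Matsumura,
\emph{Commutative Ring Theory},
Cambridge University Press, 1986.

\bibitem{Ray} M. Raynaud,
\emph{Flat modules in algebraic geometry},
Compositio Math. \textbf{24} (1972), 11--31.

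\bibitem{RG} M. Raynaud and L. Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{St} The Stacks Project Authors,
\emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
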